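# Backward Martingales Select the Viscosity Solution of Burgers Equation in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eyink and Drivas showed that the entropy solution of the inviscid Burgers equation is a backward martingale along random generalized characteristics, and conjectured that this property is an admissibility condition. We prove that it is one, in every space dimension: a bounded potential weak solution has the property if and only if it is the viscosity solution. Neither bounded variation nor the Markov property is needed, and a single inequality for the Lagrangian kinetic energy suffices, with a sharp stability estimate. The field must be assumed to be a weak solution, even for smooth data. A convention for the velocity at singular points is needed in dimensions $d\ge2$, but not for $d=1$. In one dimension, with the usual midpoint convention, the weak equation can be replaced by existence of forward trajectories. Finally, we show that backward martingales arise from zero-noise limits, for all Lipschitz potentials, whenever viscosity and diffusivity satisfy $\nu\log(1/\kappa)\to0$. This range is optimal.

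## 1 Introduction

> *Nonuniqueness of trajectories seems to be a common attribute of anomalies in quantum field theory and in turbulence.*
> — A. Frishman & G. Falkovich (2014)

Weak solutions of ideal fluid equations are far from unique, and it is a basic problem to recognize those which describe flow at infinite Reynolds number. The Kraichnan model suggests a Lagrangian answer. There the particle trajectories stay random when the noise is removed, and the dissipative scalar field is an average over them backward in time [2]. Eyink [9] proposed a similar martingale property as a selection principle for Euler solutions, and Constantin and Iyer [5] proved stochastic representations of this kind for the viscous Navier–Stokes and Burgers equations.

Eyink and Drivas [10] tested the principle on inviscid Burgers. They constructed backward Markov processes of generalized characteristics along which the entropy solution is a martingale, using ideas close to the sticky-particle dynamics of Moutsinga [17]. In Section 5 of [10] they conjectured that no other velocity field with the same initial data has this property. They suggested bounded variation as a regularity class, with the velocity at a jump defined as the mean of its two limits. They also suggested that the conjecture holds in higher dimensions.

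The only later work on the conjecture known to us is that of Nzissila, Moutsinga and Eyi Obiang [18]. They observed that sticky particles with non-uniform mass give a martingale velocity which does not solve Burgers. Their velocity on the shock is not the mean of the two limits, and their field is not a weak solution, so the question of admissibility remained open. A different Lagrangian criterion is due to Fjordholm, Mæhlen and Ørke [11]. They characterize entropy solutions, among one-dimensional weak solutions of bounded variation, by well-posedness of a family of particle equations. In one dimension a single Eulerian entropy inequality is also known to suffice [19, 7]. In several dimensions the classical criterion is semiconcavity of the potential [4].

Our main result, Theorem 3.1, is that **in every dimension a bounded weak solution is the viscosity solution if and only if its velocity is a backward martingale.** The proof uses only one consequence of the martingale property: on average, a particle had at least as much kinetic energy in the past as it has now.

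We also determine which hypotheses are needed. The conjecture is false for fields not assumed to be weak solutions, even with smooth data and the midpoint convention. In one dimension the martingale property alone implies Oleinik's inequality, and what it lacks is exactly the continuation of trajectories forward in time. In higher dimensions the property is empty unless the velocity is normalized on null sets.

A second result concerns the physical origin of the martingales. In [10] backward spontaneous stochasticity was proved at unit Prandtl number and, at other finite Prandtl numbers, for two explicit one-dimensional solutions. We treat all Lipschitz initial potentials, all dimensions, and Prandtl numbers up to $e^{o(1/\nu)}$, which is the optimal range.

The paper is organized as follows. Section 2 fixes the definitions and Section 3 proves the main theorem. Section 4 treats one dimension, and Section 5 gives the counterexamples. Section 6 studies the zero-noise limit. An appendix contains one geometric construction.

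## 2 Lagrangian Formulation of Admissibility

### 2.1 Weak and Viscosity Solutions

Fix $T>0$ and a Lipschitz function $\phi_0$ on $\mathbb R^d$, and put $u_0=\nabla\phi_0$. A *weak solution* is a field $u=\nabla\phi$, where $\phi$ is Lipschitz on $\mathbb R^d\times[0,T]$ and

$$\partial_t\phi+\tfrac12|\nabla\phi|^2=0\quad\text{a.e.},\qquad \phi(\cdot,0)=\phi_0. \tag{1}$$

These are exactly the bounded distributional solutions of $\partial_tu+\nabla(|u|^2/2)=0$ with data $u_0$. For each $t$, the field $u(\cdot,t)=\nabla\phi(\cdot,t)$ is defined almost everywhere. The *viscosity solution* $u_*=\nabla\phi_*$ is given by

$$\phi_*(x,t)=\min_v\big\{\phi_0(x-tv)+\tfrac t2|v|^2\big\}. \tag{2}$$

Let $A(x,t)$ be the set of minimizing $v$. We use the following standard facts [1, 4, 8].

- **(F1)** The sets $A(x,t)$ are nonempty and uniformly bounded, and their graph is closed in $t>0$. Where $\phi_*(\cdot,t)$ is differentiable, $A=\{\nabla\phi_*\}$.
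- **(F2)** If $v\in A(x,t)$ and $0<s<t$, then $A(x-(t-s)v,s)=\{v\}$.
- **(F3)** If $a\in x-tA(x,t)$ and $a'\in x'-tA(x',t)$, then $(a-a')\cdot(x-x')\ge0$.
- **(F4)** For $d=1$, $u_*$ is the entropy solution. It is the only weak solution satisfying Oleinik's inequality $\partial_xu\le1/t$.

We also use the comparison principle [13]. A Lipschitz viscosity subsolution of (1) lies below any Lipschitz viscosity supersolution with the same initial values.

### 2.2 Martingale Ensembles

Let $b$ be a bounded Borel field defined at every point of $\mathbb R^d\times(0,T]$. A *characteristic* of $b$ is a Lipschitz curve with $\dot\gamma(s)=b(\gamma(s),s)$ for a.e. $s$.

A *martingale ensemble* at $(x,t)$ is a random Lipschitz curve $(X_s)_{0\le s\le t}$ with $X_t=x$ such that $V_s=b(X_s,s)$ satisfies:

- **(M1)** almost surely, the right derivative $D^+X_s$ equals $V_s$ for all $s\in(0,t)$;
- **(M2)** $\mathbb E[V_r\mid X_{s'},\ s\le s'\le t]=V_s$ for $0<r\le s\le t$.

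These are properties (i) and (iii) of [10, §5]. Laws $P_{x,t}$, Borel in $(x,t)$, form a *Markov family* if under $P_{x,t}$ the conditional law of $X|_{[0,s]}$ given $X|_{[s,t]}$ is $P_{X_s,s}$. This is property (ii). For continuous $u_0$, the conjecture also includes the representation

$$b(x,t)=\mathbb E\,u_0(X_0). \tag{3}$$

### 2.3 The Velocity at Singular Points

Trajectories may run inside null sets, so we need a version of the midpoint convention for arbitrary bounded fields. Let $\langle f\rangle_{x,\varepsilon}$ denote the average of $f$ over the ball $B_\varepsilon(x)$. The set of limiting velocities is the nonempty compact set

$$K(x,t)=\bigcap_{\varepsilon>0}\ \text{ess range of }u(\cdot,t)\text{ on }B_\varepsilon(x).$$

For a Borel field $\bar u$ put

$$\sigma^2(x,t)=\limsup_{\varepsilon\to0}\big\langle|u(\cdot,t)-\bar u(x,t)|^2\big\rangle_{x,\varepsilon}.$$

We call $\bar u$ a *centred representative* of $u$, with constant $\theta>0$, if $\bar u=u$ a.e. and at every $(x,t)$

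$$|\bar u-c|^2+\theta\sigma^2\le\max_{v\in K}|v-c|^2\qquad\text{for all }c\in\mathbb R^d. \tag{4}$$

**Lemma 2.1.** *Inequality (4) holds at $(x,t)$ with $\theta=1$ if $\bar u(x,t)$ is either*

(a) *the limit of $\langle u(\cdot,t)\rangle_{x,\varepsilon}$ as $\varepsilon\to0$, or*

(b) *the centre of the smallest ball containing $K(x,t)$.*

*Proof.* For every $c$ we have $\limsup\langle|u-c|^2\rangle_{x,\varepsilon}\le\max_K|v-c|^2$. In case (a) the left side equals $\sigma^2+|\bar u-c|^2$.

In case (b) let $R$ be the radius, so that $\sigma\le R$. The centre lies in the convex hull of the points $v\in K$ with $|v-\bar u|=R$. One of these points therefore has $(v-\bar u)\cdot(\bar u-c)\ge0$, and for it $|v-c|^2\ge R^2+|\bar u-c|^2$. ∎

Thus every weak solution has a centred representative with $\theta=1$: use (a) where the limit exists and (b) elsewhere. For one-dimensional fields of bounded variation both rules give $\frac12[u(x-,t)+u(x+,t)]$. For $u_*$, rule (b) gives the velocity of the forward coalescing flow [3, 15].

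## 3 The Selection Theorem

**Theorem 3.1.** *Let $d\ge1$, let $u=\nabla\phi$ be a weak solution, and let $\bar u$ be any centred representative. The following are equivalent.*

(a) *$u$ is the viscosity solution.*

(b) *$\bar u$ has a Markov family of martingale ensembles, one at every point.*

(c) *$\bar u$ has a martingale ensemble at almost every point.*

(d) *For almost every $(x,t)$ and every $\tau\in(0,t)$, some characteristic of $\bar u$ on $[t-\tau,t]$ with $\gamma(t)=x$ satisfies*
$$\frac1\tau\int_{t-\tau}^t|\dot\gamma|^2\,ds\ \ge\ |\bar u(x,t)|^2. \tag{5}$$

*More generally, if (d) holds with $|\bar u(x,t)|^2-\delta$ on the right of (5), where $\delta\ge0$, then*
$$0\le\phi_*(x,t)-\phi(x,t)\le\frac{\delta\,t}{2\theta}. \tag{6}$$

*If $\phi_0\in C^1$, the ensembles in (b) can be chosen to satisfy (3).*

### 3.1 Existence of the Ensembles

*Proof of (a)⇒(b)⇒(c)⇒(d).* Assume (a). We use the mixture of minimizers which appears at generic shocks in [10, §4].

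By (F1), $K\subset A$. Also $\bar u\in\operatorname{conv}K$, since otherwise (4) would fail for $c$ far away in a separating direction. Hence the probability measures on $A(x,t)$ with mean $\bar u(x,t)$ form a nonempty compact set. These sets are the sections of a Borel set, so they admit a Borel selection $\mu_{x,t}$ [14, Theorem 18.18].

Draw $v$ from $\mu_{x,t}$ and put $X_s=x-(t-s)v$. By (F2), $A(X_s,s)=\{v\}$ for $0<s<t$. Thus $\bar u(X_s,s)=v$, and the ensemble at $(X_s,s)$ is the remainder of the same line. This gives (M1), (M2) and the Markov property. If $\phi_0\in C^1$, minimality in (2) gives $u_0(X_0)=v$, whence (3).

Clearly (b) implies (c). Under (c), $\mathbb E|V_s|^2\ge|\mathbb EV_s|^2=|\bar u(x,t)|^2$ for every $s$. So (5) holds in expectation, and therefore for some realization. ∎

### 3.2 Action Along Characteristics

**Lemma 3.2.** *For every Lipschitz curve $\gamma$ on $[s,t]\subset[0,T]$,*
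$$\phi(\gamma(t),t)-\phi(\gamma(s),s)\le\frac12\int_s^t|\dot\gamma|^2\,dr. \tag{7}$$
*If $\gamma$ is a characteristic of $\bar u$, then also*
$$\phi(\gamma(t),t)-\phi(\gamma(s),s)\ge\frac12\int_s^t\big[\,|\dot\gamma|^2-\sigma^2(\gamma(r),r)\big]dr. \tag{8}$$

*Proof.* Let $\phi_\varepsilon,u_\varepsilon,e_\varepsilon$ be the spatial averages of $\phi,u,|u|^2/2$ over balls of radius $\varepsilon$. The field $u_\varepsilon=\nabla\phi_\varepsilon$ is jointly continuous, and $e_\varepsilon$ is Lipschitz in space uniformly in time. By (1),
$$\phi_\varepsilon(x,r')-\phi_\varepsilon(x,r)=-\int_r^{r'}e_\varepsilon(x,r'')\,dr''\qquad\text{for every }x.$$
Summing spatial and temporal increments over partitions of $[s,t]$ with mesh tending to zero gives
$$\phi_\varepsilon(\gamma(t),t)-\phi_\varepsilon(\gamma(s),s)=\int_s^t(\dot\gamma\cdot u_\varepsilon-e_\varepsilon)\,dr
=\frac12\int_s^t\Big[|\dot\gamma|^2-\big\langle|u(\cdot,r)-\dot\gamma(r)|^2\big\rangle_{\gamma(r),\varepsilon}\Big]dr.$$
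Let $\varepsilon\to0$. Dropping the last term gives (7). Fatou's lemma, applied to the bounded integrand, gives (8). ∎

### 3.3 Following the Fastest Particles

If $\sigma$ vanished along the characteristics, they would be calibrated curves in the sense of weak KAM theory, and $\phi$ would be the viscosity solution. The difficulty is that they may spend all of their time in the null set where $\sigma>0$. We therefore follow the particles whose speed is nearly maximal in a small neighbourhood. By (5) they were nearly as fast in the past, and by (4) they cannot then have met a large $\sigma$.

*Proof of (6), and hence of (d)⇒(a).* Taking $s=0$ in (7) gives $\phi\le\phi_*$.

For the other bound, fix $z_0=(x_0,t_0)$ with $0<t_0<T$. Put
$$Q_\rho=B_\rho(x_0)\times(t_0-\rho,t_0+\rho),\qquad m(\rho)=\operatorname*{ess\,sup}_{Q_\rho}|u|,\qquad m_0=\lim_{\rho\downarrow0}m(\rho).$$
Since $\bar u=u$ a.e., there are points $z_n=(x_n,t_n)\to z_0$ at which the hypothesis holds and for which $|\bar u(z_n)|\to m_0$.

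Fix a small $\tau>0$, and let $\gamma_n$ be the corresponding characteristics on $[t_n-\tau,t_n]$. Put $M=\sup|\bar u|$, which is finite by (4), and $\rho=(M+2)\tau$. For large $n$ the graph of $\gamma_n$ lies in $Q_\rho$.

For a.e. $r\in(t_0-\rho,t_0+\rho)$ we have $|u(\cdot,r)|\le m(\rho)$ a.e. on $B_\rho(x_0)$. Thus (4) with $c=0$ gives
$$\theta\sigma^2(\gamma_n(r),r)\le m(\rho)^2-|\dot\gamma_n(r)|^2\qquad\text{for a.e. }r.$$
Integrating and using the hypothesis,
$$\theta\int_{t_n-\tau}^{t_n}\sigma^2\,dr\le\tau\big[m(\rho)^2-|\bar u(z_n)|^2+\delta\big].$$

Let $w_n$ be the time average of $\dot\gamma_n$. By (8) and Jensen's inequality,
$$\frac{\phi(z_n)-\phi(x_n-\tau w_n,t_n-\tau)}{\tau}\ge\frac{|w_n|^2}2-\frac{m(\rho)^2-|\bar u(z_n)|^2+\delta}{2\theta}.$$
Let $n\to\infty$ along a subsequence. We obtain $w_\tau$ with $|w_\tau|\le M$ and
$$\frac{\phi(z_0)-\phi(x_0-\tau w_\tau,t_0-\tau)}{\tau}\ge\frac{|w_\tau|^2}2-\frac{\delta}{2\theta}-\frac{m((M+2)\tau)^2-m_0^2}{2\theta}. \tag{9}$$
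The last term tends to zero with $\tau$.

Suppose now that $\psi\in C^1$ and that $\phi-\psi$ has a local minimum at $z_0$. For small $\tau$, (9) remains true with $\psi$ in place of $\phi$. Let $\tau\to0$ along a sequence with $w_\tau\to w$. Then at $z_0$
$$\partial_t\psi+\tfrac12|\nabla\psi|^2\ \ge\ \partial_t\psi+w\cdot\nabla\psi-\tfrac12|w|^2\ \ge\ -\frac\delta{2\theta}.$$
So $\phi+\delta t/2\theta$ is a viscosity supersolution, and the comparison principle gives $\phi_*\le\phi+\delta t/2\theta$. ∎

**Remark #1.** The constant in (6) is attained. Take the expansion shock $\phi=a|x_1|-a^2t/2$ with $a>0$, and put $\bar u=0$ on $x_1=0$. Then $\theta=1$, the hypothesis holds with $\delta=a^2$, and $\phi_*-\phi=a^2t/2$ on $x_1=0$.

**Remark #2.** For $d\ge2$ the theorem is more than a condition on jumps. The weak solution $\phi=|x|-t/2$ has no surface of discontinuity of $u$, yet it is not the viscosity solution. It violates (5) because backward trajectories come to rest at the origin.

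## 4 The One-Dimensional Case

In one dimension the martingale property has strong consequences even when no equation is assumed.

**Theorem 4.1.** *Let $b$ be a bounded Borel field on $\mathbb R\times(0,T]$.*

(a) *If $b$ has martingale ensembles at $(x,t)$ and $(y,t)$, with $x<y$, then*
$$b(y,t)-b(x,t)\le\frac{y-x}{t}. \tag{10}$$
*In particular, a weak solution is the entropy solution as soon as some bounded Borel representative, centred or not, has martingale ensembles at almost every point.*

(b) *Suppose $b$ has martingale ensembles at every point. Then for each $t$ and all but countably many $x$, the ensemble at $(x,t)$ is the single line $x-(t-s)b(x,t)$.*

(c) *Suppose in addition that $b(x,t)=\frac12[b(x-,t)+b(x+,t)]$ everywhere. Then $b$ solves $\partial_tb+\partial_x(b^2/2)=0$ in distributions if and only if every point $(a,s)$ with $0<s<T$ is the starting point of a characteristic on $[s,T]$.*

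*Proof of (a).* Let $X,Y$ be independent copies of the two ensembles, and fix $L<t$. For $0\le\tau\le L$ put
$$Z_\tau=Y_{t-\tau}-X_{t-\tau},\qquad W_\tau=b(Y_{t-\tau},t-\tau)-b(X_{t-\tau},t-\tau).$$
By independence, $W$ is a bounded martingale for the joint filtration. Let $\tilde W$ be its regularization, which is right-continuous with left limits and is a martingale for the usual augmentation of that filtration.

For each $\tau$ outside a countable set, $\tilde W_\tau=W_\tau$ almost surely. Hence $Z_\tau=Z_0-\int_0^\tau\tilde W$. Taking left derivatives and using (M1), we find that almost surely
$$\tilde W_{\tau-}=W_\tau\qquad\text{for all }\tau\in(0,L].$$
Integration by parts shows that $N_\tau=Z_\tau-(L-\tau)\tilde W_\tau$ is a bounded martingale. Its mean is $y-x-L[b(y,t)-b(x,t)]$.

Let $\rho$ be the first zero of $Z$, and $\rho_k$ the first time that $Z\le1/k$, each being infinite if there is no such time in $[0,L]$. On $\{\rho\le L\}$ the times $\rho_k$ increase to $\rho$ from strictly below. The two particles are at the same place at time $\rho$, so $\tilde W_{\rho-}=W_\rho=0$ and $N_{\rho_k}\to0$. On $\{\rho>L\}$ we have $N_{\rho_k\wedge L}=Z_L>0$ for large $k$.

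Optional stopping and bounded convergence give
$$y-x-L[b(y,t)-b(x,t)]=\mathbb E[Z_L;\ \rho>L]\ge0.$$
Let $L\uparrow t$. The last assertion of (a) follows from (F4).

*Proof of (b).* By (10), $|\gamma_1(r)-\gamma_2(r)|/r$ is nonincreasing for any two characteristics. So characteristics which meet at a positive time coincide afterwards, and those ending at distinct points at time $t$ are strictly ordered on $(0,t]$.

Fix a rational $s\in(0,t)$. For each $x$, take the interval spanned by the time-$s$ positions of all characteristics ending at $(x,t)$. These intervals have disjoint interiors, so only countably many are nontrivial. Thus for all but countably many $x$ there is only one backward characteristic. The ensemble is then deterministic, and (M2) makes its velocity constant.

*Proof of (c).* By (10), $b(\cdot,t)$ has locally bounded variation.

If $b$ solves the equation, it is an entropy solution. By Dafermos' theory [6, §10.2], a forward generalized characteristic issues from every point. At a.e. time its speed is the classical speed or the Rankine–Hugoniot speed, and both are equal to $b$.

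Conversely, fix $s>0$, and let $\Xi_t(a)$ be the position of the forward characteristic from $(a,s)$. It is unique, and it is nondecreasing and Lipschitz in $a$. Let $\varrho_t$ be the image of Lebesgue measure under $\Xi_t$, and put
$$\alpha(x,t)=x-(t-s)b(x,t).$$
By (b) and monotonicity, for all but countably many $x$,
$$\{a:\Xi_t(a)\le x\}=(-\infty,\alpha(x,t)].$$
Hence $\varrho_t=\partial_x\alpha$. For the entropy solution this is Moutsinga's mass formula [17].

Take $\zeta\in C_c^\infty(\mathbb R)$ and $G(x)=\int_x^\infty\zeta$. By Fubini's theorem, for $s\le t'<t$,
$$\int\zeta(x)\,[\alpha(x,t)-\alpha(x,t')]\,dx=\int[G(\Xi_t(a))-G(\Xi_{t'}(a))]\,da=-\int_{t'}^t\!\!\int\zeta\,b\,d\varrho_r\,dr. \tag{11}$$
Thus $\partial_t\alpha+b\,\partial_x\alpha=0$. The midpoint convention gives $b\,\partial_xb=\partial_x(b^2/2)$ as measures, so
$$0=\partial_t\alpha+b\,\partial_x\alpha=-(t-s)\big[\partial_tb+\partial_x(b^2/2)\big]\qquad\text{for }t>s.$$
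Since $s>0$ is arbitrary, the proof is complete. ∎

**Remark #3.** Suppose that $u_0$ is continuous, that (3) holds, and that the hypotheses of (c) hold together with forward continuation. Then $b(\cdot,t)\to u_0$ locally uniformly as $t\to0$, and (11) makes $b$ weakly continuous in time. Hence $b$ is, at every point, the midpoint representative of the entropy solution with data $u_0$. So the one-dimensional conjecture of [10] holds for arbitrary bounded fields once trajectories are required to continue forward in time.

## 5 Non-uniqueness Without the Hypotheses

A particle which leaves a shock at once, backward in time, never measures the shock's speed. This disproves the conjecture when it is read as a statement about all velocity fields.

**Proposition 5.1.** *In every dimension there are smooth bounded potential data $u_0$ and uncountably many fields with the following properties. Each is a gradient at every time, has locally bounded variation, is continuous in time with values in $L^1_{\rm loc}$, and obeys both conventions of Lemma 2.1. Each has a Markov family of martingale ensembles satisfying (3). None is a weak solution.*

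*Proof.* It is enough to treat $d=1$, and then to use fields $b(x_1,t)e_1$. Let $u_0$ be smooth, odd and nonincreasing, with $u_0(a)\le-a$ on $[0,1]$ and $u_0=-1$ on $[1,\infty)$.

Take $x>0$ and $t\ge1$. Since $\phi_0$ is even, the minimizing labels $a=x-tv$ in (2) are nonnegative. The $a$-derivative of the function being minimized is $u_0(a)+(a-x)/t$, which is negative on $[0,1]$. Hence $A(x,t)=\{-1\}$. By symmetry, $A(x,t)=\{1\}$ for $x<0$ and $t\ge1$.

For $0<|c|<1$, let $b_c$ be the midpoint representative of $u_*$ for $t\le1$, and put
$$b_c(x,t)=-\operatorname{sign}\big(x-c(t-1)\big)\quad\text{for }t>1,\qquad\operatorname{sign}0=0.$$
For $t\le1$ use the ensembles of Section 3.1. For $t>1$, go backward along the line of velocity $b_c(x,t)$ if $(x,t)$ is off the shock. On the shock choose velocity $\pm1$ with equal probabilities.

Because $|c|<1$, each line stays strictly on one side of the shock for $1\le s<t$. Below time $1$ it continues as a minimizer for $u_*$. This gives (M1), (M2), the Markov property and (3). The shock has speed $c$, while the Rankine–Hugoniot speed is $0$. ∎

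If $b_c$ is given the value $c$ on the shock for $t>1$, and the probabilities are changed to $(1\pm c)/2$, then forward characteristics exist as well. This is essentially the example of [18]. It shows that the midpoint convention cannot be dropped from Theorem 4.1(c).

By Theorem 4.1(a), no convention is needed for weak solutions when $d=1$. In higher dimensions the opposite is true.

**Proposition 5.2.** *Let $d\ge2$. Every bounded Borel field on $\mathbb R^d\times(0,T]$ can be changed on a countable union of line segments so that it remains bounded and has a martingale ensemble at every point.*

The proof is in Appendix A. Applied to any weak solution other than $u_*$, it shows that (c)⇒(a) in Theorem 3.1 fails for arbitrary representatives in every dimension $d\ge2$.

## 6 Zero-Viscosity Limit at General Prandtl Number

Let $\phi_\nu$ be the Hopf–Cole solution of $\partial_t\phi+\frac12|\nabla\phi|^2=\nu\Delta\phi$ with data $\phi_0$, and let $u_\nu=\nabla\phi_\nu$. Fix $t>0$. A particle with diffusivity $\kappa>0$, followed backward from time $t$, obeys
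$$dY_\tau=-u_\nu(Y_\tau,t-\tau)\,d\tau+\sqrt{2\kappa}\,dW_\tau,\qquad Y_0=y,\quad0\le\tau\le t, \tag{12}$$
where $W$ is now a standard Brownian motion. The Prandtl number is $Pr=\nu/\kappa$.

**Theorem 6.1.** *Let $\phi_0$ be Lipschitz, and let $\nu_n,\kappa_n\to0$ be positive.*

(a) *If $\nu_n\log(1/\kappa_n)\to0$ and $y_n\to x$, the laws of (12) are tight in $C([0,t];\mathbb R^d)$. Every limit is the law of a line $x-\tau v$, with $v$ a random element of $A(x,t)$.*

(b) *Under the same condition on $\nu_n,\kappa_n$, for each $w\in\operatorname{conv}A(x,t)$ there are $y_n\to x$ such that every limit has $\mathbb Ev=w$.*

(c) *If $\liminf\nu_n\log(1/\kappa_n)>0$, the conclusion of (a) fails for $\phi_0=-|x_1|$ and $y_n=0$.*

Taking $w=\bar u(x,t)$ in (b) produces martingale ensembles. Taking $w\notin A(x,t)$ gives spontaneous stochasticity at every point where $A(x,t)$ is not convex, in particular at every shock point with finitely many minimizers. If the minimizers are affinely independent, then $w$ determines the limit, and the whole sequence converges.

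We first record some bounds. Let $M$ be the Lipschitz constant of $\phi_0$. Let $\mathbb E_G$ denote the average over $a$ with weight $\exp(-[\phi_0(a)+|x-a|^2/2s]/2\nu)$, and put $v=(x-a)/s$. Differentiating the Hopf–Cole formula at $(x,s)$ and integrating by parts gives
$$u_\nu=\mathbb E_Gv=\mathbb E_G\nabla\phi_0,\qquad\nabla^2\phi_\nu=\frac Is-\frac{\operatorname{Cov}_G(v)}{2\nu},\qquad\mathbb E_G|v|^2=\mathbb E_G[v\cdot\nabla\phi_0]+\frac{2\nu d}s.$$
The last identity implies $\mathbb E_G|v|^2\le M^2+4\nu d/s$. Therefore
$$|u_\nu|\le M,\qquad-\Big(\frac{M^2}{2\nu}+\frac{2d}s\Big)I\le\nabla^2\phi_\nu\le\frac Is. \tag{13}$$
Also $\phi_\nu\to\phi_*$ uniformly on $\mathbb R^d\times[0,t]$.

The key estimate limits the time which a particle can spend inside shocks. There the backward flow expands volume at a rate of order $1/\nu$, and the noise bounds the total expansion that the particle is likely to experience.

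**Lemma 6.2.** *There is $C=C(d,M,t)>0$ such that, for $0<\kappa<\min\{1,L\}$ and $L<t$,*
$$\mathbb E\int_\kappa^L(-\Delta\phi_\nu)(Y_\tau,t-\tau)\,d\tau\le d\log(1/\kappa)+C.$$

*Proof.* Let $\Phi_\tau(z)$ be the flow of (12) started from $z$ at $\tau=\kappa$. The map $\Phi_L$ is a diffeomorphism, independent of $Y_\kappa$, with Jacobian
$$J(z)=\exp\int_\kappa^L(-\Delta\phi_\nu)(\Phi_\tau(z),t-\tau)\,d\tau.$$
The noise is additive and the drift is bounded. So the image of a unit cube $Q$ has diameter at most $\sqrt d+2Mt$, and $\int_QJ\,dz\le C$.

The function $F(z)=\mathbb E\log J(z)$ is bounded by (13), and $e^F\le\mathbb EJ$. Let $g$ be the Gaussian density with mean $y$ and covariance $2\kappa^2I$. By Girsanov's theorem, the law of $Y_\kappa$ has relative entropy at most $M^2/4$ with respect to $g$. The variational inequality for relative entropy now gives
$$\mathbb EF(Y_\kappa)\le\frac{M^2}4+\log\int e^Fg\,dz\le\frac{M^2}4+\log\Big(C\sum_Q\sup_Qg\Big)\le d\log(1/\kappa)+C,$$
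where the sum runs over a tiling by unit cubes. The left side is the expectation to be estimated. ∎

*Proof of Theorem 6.1.* (a) We drop the index $n$. The curve $Y-\sqrt{2\kappa}W$ is $M$-Lipschitz, which gives tightness. For $L<t$, Itô's formula yields
$$\mathbb E\Big[\phi_\nu(Y_L,t-L)+\frac12\int_\kappa^L|u_\nu|^2d\tau-\phi_\nu(Y_\kappa,t-\kappa)\Big]=(\kappa-\nu)\,\mathbb E\int_\kappa^L\Delta\phi_\nu\,d\tau.$$
If $\kappa\ge\nu$, the right side is at most $\kappa\,d\,t/(t-L)$ by (13). If $\kappa<\nu$, it is at most $\nu(d\log(1/\kappa)+C)$ by Lemma 6.2. Both bounds tend to zero.

The derivative of $Y-\sqrt{2\kappa}W$ is $-u_\nu$. Using lower semicontinuity of the action, and then letting $L\uparrow t$, we see that every limit satisfies
$$\mathbb E\Big[\phi_0(Y_t)+\frac12\int_0^t|\dot Y|^2d\tau\Big]\le\phi_*(x,t).$$
By (2), the bracket is at least $\phi_*(x,t)$ for every curve starting at $x$. Equality holds only for the lines $x-\tau v$ with $v\in A(x,t)$. This proves (a).

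(b) We use Minty's device for monotone maps [16]. Let $G_n(y)=\mathbb EY_t$ for the particle started at $y$. This map is continuous, being the uniform limit of the continuous maps $y\mapsto\mathbb EY_L$ as $L\uparrow t$. Moreover $|G_n(y)-y|\le Mt$.

Put $a=x-tw$. Brouwer's theorem, applied to $y\mapsto\frac12[a+x-(G_n(y)-y)]$, gives a bounded sequence $y_n$ with
$$G_n(y_n)+y_n=a+x.$$
Pass to any subsequence along which $y_n\to x'$ and the laws converge. By (a), $G_n(y_n)\to a'$ with $a'\in x'-t\operatorname{conv}A(x',t)$. Property (F3) extends to convex hulls by linearity, so
$$0\le(a'-a)\cdot(x'-x)=-|x'-x|^2.$$
Hence $x'=x$ and $a'=a$, which proves (b).

(c) Only the first coordinate matters, so take $d=1$. By symmetry $u_\nu(0,s)=0$. By (13), $u_\nu(\cdot,s)$ has Lipschitz constant at most $1/\nu$ for $s\ge t/2$ and small $\nu$. Gronwall's inequality gives
$$|Y_\tau|\le\sqrt{2\kappa}\;e^{\tau/\nu}\sup_{[0,t]}|W|,\qquad\tau\le t/2.$$
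If $\nu\log(1/\kappa)\ge c>0$, this tends to zero for $\tau<\min\{c,t\}/2$. Thus every limit stays on the shock for a positive time, whereas $A(0,t)=\{\pm1\}$. ∎

The exponential rate of order $1/\nu$ used in (c) appears explicitly in the noiseless trajectories computed by Frishman and Falkovich [12].

## 7 Final Discussion

For Burgers equation the backward martingale property is a complete admissibility condition in every dimension. The part of it which performs the selection is the loss of kinetic energy along particle trajectories, expressed by (5). The property does not replace the equation of motion, since it leaves the speed of shocks free.

One variant is not settled here. In one dimension, Theorem 4.1 recovers the equation from forward continuation of trajectories. We do not know whether the same is true for $d\ge2$, with the smallest-ball convention and with no weak equation assumed. Our arguments also give no information on the corresponding conjecture for circulations in Euler flows [9].

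## Appendix A: Geometric Construction for Proposition 5.2

Let $u$ be the given field, and let $B$ be an open ball of radius $M$ about the origin which contains all of its values. By the *velocity* of a segment in space-time we mean its slope $dx/dt$.

Since $d+1\ge3$, there is a countable set $D\subset\mathbb R^{d+1}$ with no four points in a two-dimensional plane, which is the disjoint union of infinitely many dense sets. To obtain it, choose points one at a time, avoiding finitely many planes at each step. Two distinct segments with endpoints in $D$ can meet only at a common endpoint.

*Junctions.* Take one of the dense sets, and call its points with time in $(0,T)$ junctions. Assign to each junction $q$ a velocity $w(q)\in B$, so that the pairs $(q,w(q))$ are dense in $\mathbb R^d\times(0,T)\times B$.

*Connectors.* Consider each pair of junctions $p,q$ with $t_q<t_p$ whose chord has velocity $w_{pq}\in B$. Reserve another of the dense sets for this pair alone.

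Go backward in time from $p$ straight to a point, slightly later than $q$, on the line through $q$ with velocity $w(q)$. Continue along that line to $q$, placing vertices which accumulate only at $q$. Then move all the intermediate vertices into the reserved set.

If the moves are small enough, the resulting infinite polygon has edge velocities in $B$ which tend to $w(q)$. We can also arrange that the total variation of these velocities, counted from the initial value $w(p)$, is at most
$$|w(p)-w_{pq}|+|w_{pq}-w(q)|+(t_p-t_q). \tag{14}$$

*Exits.* From each junction and each vertex draw $d+1$ segments to points of $D$ with negative time. Choose their velocities close to the vertices of one fixed large simplex, so that their convex hull contains the ball of radius $M+1$.

*The field.* Define $b$ as follows:

- in the interior of an edge or an exit, $b$ is the velocity of that segment;
- at a junction $q$, $b=w(q)$;
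- at any other vertex, $b$ is the velocity of the unique edge arriving from later times;
- elsewhere, $b=u$.

By general position this is consistent. The field $b$ is bounded and Borel.

*The ensembles.* At a point in the interior of an exit, follow that exit. At any other point $(x,t)$ we have $v=b(x,t)\in B$.

Choose junctions $q_n$, $n\in\mathbb Z$, whose times increase from $0$ to $t$. Take them so close to the line through $(x,t)$ with velocity $v$, and with $w(q_n)$ so close to $v$, that all consecutive chords have velocity in $B$ and
$$\sum_n\big(|w(q_n)-v|+|w_{q_{n+1}q_n}-v|\big)<\infty.$$
The connectors between consecutive junctions form a Lipschitz route ending at $(x,t)$. Its right derivative equals $b$ at every time in $(0,t)$.

By (14), the velocity of the route has finite variation and tends to $v$ at time $t$. It changes only by jumps, because the set of vertex times has countable closure. Enumerate the vertices and junctions where it jumps, and say that at the $k$th one it changes, backward in time, from $w_k$ to $w_k'$. Put
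$$p_k=\frac{|w_k-w_k'|}{1+|w_k-w_k'|},\qquad m_k=w_k+\frac{w_k-w_k'}{|w_k-w_k'|}.$$
Then $(1-p_k)w_k'+p_km_k=w_k$ and $|m_k|<M+1$.

Independently for each $k$, mark the $k$th point with probability $p_k$, and choose a random exit there whose mean velocity is $m_k$. Since $\sum p_k<\infty$, almost surely only finitely many points are marked. The particle follows the route backward from $(x,t)$ until it meets a marked point, if it ever does, and then follows the chosen exit.

Every such path satisfies (M1). Moreover $V_s-v$ is the sum of the velocity increments at the points with time greater than $s$, and the path on $[s,t]$ depends only on the choices made at those points. Each increment has mean zero given all choices at later times, and the series converges absolutely in $L^1$. This proves (M2). ∎

## References

1. J. Bec, K. Khanin, Burgers turbulence, *Phys. Rep.* 447 (2007).
2. D. Bernard, K. Gawędzki, A. Kupiainen, Slow modes in passive advection, *J. Stat. Phys.* 90 (1998).
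3. I. Bogaevsky, Matter evolution in Burgulence, arXiv:math-ph/0407073.
4. P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.
5. P. Constantin, G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier–Stokes equations, *Comm. Pure Appl. Math.* 61 (2008).
6. C. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 2nd ed., Springer, 2005.
7. C. De Lellis, F. Otto, M. Westdickenberg, Minimal entropy conditions for Burgers equation, *Quart. Appl. Math.* 62 (2004).
8. L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.
9. G. L. Eyink, Turbulent cascade of circulations, *C. R. Physique* 7 (2006).
10. G. L. Eyink, T. D. Drivas, Spontaneous stochasticity and anomalous dissipation for Burgers equation, *J. Stat. Phys.* 158 (2015); arXiv:1401.5541.
11. U. S. Fjordholm, O. H. Mæhlen, M. C. Ørke, The particle paths of hyperbolic conservation laws, arXiv:2306.10885.
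12. A. Frishman, G. Falkovich, A new type of anomaly in turbulence, arXiv:1401.6141.
13. H. Ishii, Uniqueness of unbounded viscosity solution of Hamilton–Jacobi equations, *Indiana Univ. Math. J.* 33 (1984).
14. A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
15. K. Khanin, A. Sobolevski, On dynamics of Lagrangian trajectories for Hamilton–Jacobi equations, arXiv:1211.7084.
16. G. Minty, Monotone (nonlinear) operators in Hilbert space, *Duke Math. J.* 29 (1962).
17. O. Moutsinga, Burgers' equation and the sticky particles model, *J. Math. Phys.* 53 (2012).
18. F. Nzissila, O. Moutsinga, F. Eyi Obiang, Backwards semi-martingales into Burgers' turbulence, arXiv:2005.14033.
19. E. Yu. Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, *Math. Notes* 55 (1994).
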